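\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Motives and canonical dimension of real complete intersections]{Motives and canonical dimension of real complete intersections without real points}
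\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a very general real complete intersection without real points whose degree is divisible by four, other than an even-dimensional intersection of two quadrics. We prove that $X$ is $2$-incompressible. In particular, its canonical dimension equals its dimension. This determines the canonical dimension of the hypersurface defined by a very general positive definite quartic form in any number of variables, a case in which the degree formulas give no information. The reason is that the homological motive of $X$ modulo two is indecomposable. We also prove an analogue of Hoffmann's separation theorem for these varieties, in which powers of two play no role.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth projective variety $X$ over a field is \emph{incompressible} if every rational map $X\dashrightarrow X$ is dominant. Its \emph{canonical dimension} $\cdim(X)$ is the least dimension of the image of such a map. Allowing correspondences of odd degree in place of maps gives the \emph{canonical $2$-dimension} $\cdim_2(X)\leq\cdim(X)$. The problem of computing these numbers is surveyed in \cite{Kar}. For anisotropic quadrics it was solved by Karpenko and Merkurjev \cite{KM}, following work of Hoffmann \cite{Hof}. For instance, the real quadric of dimension $n$ without real points has canonical dimension $2^k-1$, where $2^k\leq n+1<2^{k+1}$.

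Much less is known for equations of higher degree, already over $\RR$. Consider a smooth real complete intersection of dimension $n$ and degree $d$ without real points; then $d$ is even. Rost's degree formula \cite{Mer,Hau} proves incompressibility exactly when $d\equiv 2\pmod 4$ and $n+1$ is a power of two. The degree formula for $\chi(\ko_X)$ of \cite{Zai} is empty for real varieties of dimension at least two. For very general hypersurfaces with $d\geq 2n+2$, complex geometry suffices: all subvarieties have positive geometric genus by \cite{Ein}, so a rational self-map is dominant or constant. To our knowledge, no other case of degree $d>2$ and dimension $n\geq3$ was known. This leaves out all Fano hypersurfaces of degree divisible by four.

Write $P(X)\subseteq H^n(X(\CC),\QQ)$ for the primitive cohomology. We call $X$ \emph{Hodge general} if $\dim P(X)>1$ and every endomorphism of the Hodge structure $P(X)$ is a rational scalar. This holds for a very general real complete intersection, apart from quadrics, cubic surfaces and even-dimensional intersections of two quadrics, see Lemma~\ref{lem:general}. Our first main result reads as follows.

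\begin{thm}\label{thm:main1}
Let $X$ be a Hodge general smooth real complete intersection of dimension $n$ and degree $d$ with $X(\RR)=\emptyset$. Assume that
\begin{itemize}
\item $d$ is divisible by four, or
\item $n+2$ is a power of two.
\end{itemize}
Then the degrees of any cycle $\Gamma\in\CH^n(X\times X)$ over the two factors have the same parity. Consequently,
\[\cdim_2(X)=\cdim(X)=n.\]
\end{thm}

\begin{cor}\label{cor:main}
Let $X$ be as above. Every rational map $X\dashrightarrow X$ over $\RR$ is dominant of odd degree. Moreover, $X$ is not stably birational over $\RR$ to a variety of smaller dimension.
\end{cor}

There is no bound on $n$ in terms of $d$. The theorem applies to quartic hypersurfaces of every dimension and to intersections of two quadrics of every odd dimension, although the latter are rational over $\CC$.

In the first case of the theorem, the congruence extends to the whole cohomology. This contrasts with real quadrics, whose motives are sums of pieces of rank at most two.

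\begin{thm}\label{thm:main2}
Let $X$ be a Hodge general smooth real complete intersection of dimension $n$ and degree divisible by four with $X(\RR)=\emptyset$. For every $\Gamma\in\CH^n(X\times X)$ there is a scalar $\lambda\in\FF$ such that
\[(\Gamma^*-\lambda)^2=0\quad\text{on }H^*(X(\CC),\FF).\]
In particular, if $\hh(X)\simeq M\oplus M'$ as Chow motives over $\RR$ with coefficients in $\ZZ$ or $\FF$, then one of $M$ and $M'$ has zero cohomology modulo two.
\end{thm}

The last result compares two different varieties. Hoffmann's theorem \cite{Hof} says that an anisotropic quadratic form stays anisotropic over the function field of a larger quadratic form if their ranks are separated by a power of two. In degrees divisible by four, any gap in dimension suffices, and in equal dimensions the Hodge structure gives an obstruction.

\begin{thm}\label{thm:main3}
Let $X$ be a smooth real complete intersection of dimension $n$ and degree divisible by four with $X(\RR)=\emptyset$. Let $Y$ be a smooth real complete intersection of dimension at least $n$ such that $X_{\RR(Y)}$ has a zero-cycle of odd degree. Then $\dim Y=n$. If $X$ is Hodge general, then $P(X)$ is isomorphic to a sub-Hodge structure of $P(Y)$.
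\end{thm}

All three theorems rest on one mechanism. Let $\rho$ be the class of $-1$ in \'etale cohomology. We show that $\rho^{n+1}$ vanishes on $X$. In the Hochschild--Serre spectral sequence it is then killed by a class of the middle cohomology. A real correspondence commutes with the differentials, so its action on $H^0$ is tied to its action on $H^n$, which Hodge theory controls.

The ingredients have the following antecedents. Applying Wu's theorem on the quotient of $X(\CC)$ by complex conjugation to study the powers of $\rho$ is the method of Benoist and Wittenberg \cite{BWu}. We claim no originality for this step, but prove what we need in Section~\ref{sec:rho}. Colliot-Th\'el\`ene \cite{CT} used the absence of Hodge classes to show that certain real surfaces admit no rational map to the anisotropic conic. Proving that two Tate motives cannot be separated by a projector is a basic technique in the theory of quadrics, see Vishik \cite{Vis}. The new point here is that the Tate classes are connected to each other through the transcendental cohomology.

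Two questions are not settled. For $d\equiv2\pmod4$ we prove nothing unless $n+2$ is a power of two. Also, Theorem~\ref{thm:main2} does not exclude non-zero summands of $\hh(X)$ with zero cohomology.

\subsection*{Notations and Conventions}
A complete intersection $X\subseteq\PP^N_\RR$ is smooth of dimension $n\geq1$ and is defined by real equations of degrees $d_1,\ldots,d_r\geq2$. Its degree is $d=d_1\cdots d_r$. We write $G=\{1,\sigma\}$ for the Galois group of $\CC/\RR$. Chow groups have integral coefficients, and cycles and rational maps are defined over $\RR$.

\section{Preliminaries}\label{sec:prelim}

We collect the facts about correspondences and cohomology that enter the proofs. Let $X$ and $Y$ be smooth projective geometrically connected real varieties and $n=\dim X$. The \emph{multiplicity} $\mult(\Gamma)$ of $\Gamma\in\CH^n(Y\times X)$ is its degree over $Y$. Equivalently, it is the degree of the zero-cycle that $\Gamma$ induces on $X_{\RR(Y)}$. The number $\cdim_2(X)$ is the least dimension of a closed subvariety $Z\subseteq X$ such that $Z_{\RR(X)}$ has a zero-cycle of odd degree, see \cite{Kar}.

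The \'etale cohomology of $X$ with coefficients in $\FF$ agrees with the equivariant cohomology of $X(\CC)$. We denote it by $H^*_G(X)$ and refer to \cite[Sec.~1]{BW} for its properties. It is an algebra over $H^*(G,\FF)=\FF[\rho]$, where $\rho$ has degree one. Let $K(X)$ be the derived direct image of $\FF$ under $X\to\Spec\RR$, viewed in the derived category of $\FF[G]$-modules. Thus
\[H^i(K(X))=H^i(X(\CC),\FF)\quad\text{and}\quad H^i(G,K(X))=H^i_G(X).\]
Tate twists are trivial modulo two. Hence, the K\"unneth formula and Poincar\'e duality give
\[\Hom(K(X),K(Y))\simeq H^{2n}_G(Y\times X).\]
The class of a cycle $\Gamma\in\CH^n(Y\times X)$ therefore defines a morphism $\Gamma^*\colon K(X)\to K(Y)$. On the cohomology of the complex points it induces the usual action of $\Gamma_\CC$. On $H^*_G$ it induces an $\FF[\rho]$-linear map, so that
\begin{equation}\label{eq:mult}
\Gamma^*\rho^i=\mult(\Gamma)\,\rho^i\quad\text{for all }i\geq0.
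\end{equation}

Now let $X\subseteq\PP^N_\RR$ be a complete intersection. We write $h$ for the hyperplane class, both in $H^2_G(X)$ and in the cohomology of $X(\CC)$. Recall that $H^*(X(\CC),\ZZ)$ is torsion-free. In degrees $i\neq n$ with $0\leq i\leq 2n$, it has rank one for even $i$ and vanishes for odd $i$. Set
\[V(X)=H^{n+1}(G,\tau_{<n}K(X)).\]

\begin{lem}\label{lem:boundary}
Let $X$ be a complete intersection of dimension $n$.
\begin{enumerate}
\item The restriction $\FF[\rho,h]/(h^{N+1})=H^*_G(\PP^N_\RR)\to H^*_G(X)$ is bijective in degrees less than $n$ and injective in degree $n$.
\item The space $V(X)$ has a basis $(e_j)_{0\leq2j<n}$, and there is an exact sequence
\[H^n(X(\CC),\FF)^G\xrightarrow{\ \partial\ }V(X)\longrightarrow H^{n+1}_G(X)\]
in which the second map sends $e_j$ to $\rho^{n+1-2j}h^j$.
\item Let $Y$ be a complete intersection of dimension $n$ and $\Gamma\in\CH^n(Y\times X)$. Then $\Gamma^*$ maps the sequence for $X$ to the sequence for $Y$, and
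\[\Gamma^*e_j\in\lambda_je_j+\langle e_0,\ldots,e_{j-1}\rangle,\]
where $\Gamma^*h^j=\lambda_jh^j$ in $H^{2j}(Y(\CC),\FF)$. In particular, $\Gamma^*e_0=\mult(\Gamma)\,e_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Lefschetz hyperplane theorem, the cone of $K(\PP^N_\RR)\to K(X)$ has no cohomology in degrees less than $n$. This proves (1). It also shows that the classes $h^j$ define an isomorphism
\[\bigoplus_{0\leq2j<n}\FF[-2j]\simeq\tau_{<n}K(X).\]
So $H^*(G,\tau_{<n}K(X))$ is the free $\FF[\rho]$-module on these classes. Let $e_j$ be the element $\rho^{n+1-2j}h^j$ of this module. The sequence in (2) comes from the triangle $\tau_{<n}K(X)\to K(X)\to\tau_{\geq n}K(X)$, since $H^n(G,\tau_{\geq n}K(X))=H^n(X(\CC),\FF)^G$.

Truncation is functorial, so $\Gamma^*$ induces a morphism of triangles and a graded map of the free $\FF[\rho]$-modules. For degree reasons, it sends $h^j$ to a combination of the elements $\rho^{2j-2i}h^i$ with $i\leq j$. Forgetting the action of $G$ sends $\rho$ to zero and identifies the coefficient of $h^j$ with $\lambda_j$. This proves (3).
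\end{proof}

Suppose that $X$ is Hodge general. Polarizable Hodge structures are semisimple, so $P(X)$ is irreducible. Since $\dim P(X)>1$, there are no non-zero morphisms in either direction between $P(X)$ and a Hodge structure of rank one.

\begin{lem}\label{lem:scalar}
Let $X$ be a Hodge general complete intersection of even degree and $\Gamma\in\CH^n(X\times X)$. Then $\Gamma^*$ acts on $P(X)$ by an integer $\lambda(\Gamma)$, and
\[(\Gamma^*-\lambda(\Gamma))^2=0\quad\text{on }H^n(X(\CC),\FF).\]
The transpose ${}^t\Gamma$ satisfies $\lambda({}^t\Gamma)=\lambda(\Gamma)$.
\end{lem}

\begin{proof}
By the preceding remarks, $\Gamma^*$ preserves $P(X)$ and acts on it by a rational number $\lambda$. As an eigenvalue of an endomorphism of $H^n(X(\CC),\ZZ)$, this number is an integer. The action of ${}^t\Gamma$ is adjoint to that of $\Gamma$ for the intersection form, which is non-degenerate on $P(X)$. This gives the last assertion. If $n$ is odd, then $P(X)$ is the whole middle cohomology and we are done.

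Let $n=2m$. Then $\Gamma^*h^m=\mu h^m$ for an integer $\mu$, and
\[(\Gamma^*-\lambda)x=\frac{\mu-\lambda}{d}\,\langle x,h^m\rangle\,h^m\quad\text{for }x\in H^n(X(\CC),\ZZ).\]
The vector $h^m$ is indivisible by the Lefschetz theorem. The intersection form is unimodular, so $\langle x,h^m\rangle=1$ for some $x$. It follows that $d$ divides $\mu-\lambda$. Hence $(\Gamma^*-\lambda)^2=(\mu-\lambda)(\Gamma^*-\lambda)$ vanishes modulo two.
\end{proof}

Fix $n$ and the multidegree. Let $U$ be the real variety parametrizing tuples of equations that define smooth complete intersections. If some $d_i$ is even, the members without real points form a non-empty open subset of $U(\RR)$: it contains every tuple whose $i$-th equation is positive definite. The following standard lemma makes the words ``very general'' precise.

\begin{lem}\label{lem:general}
Exclude quadrics, cubic surfaces and even-dimensional intersections of two quadrics. Then the points of $U(\RR)$ whose complete intersection is not Hodge general lie in a countable union of locally closed real analytic subsets of positive codimension. In particular, they form a meagre set of measure zero.
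\end{lem}

\begin{proof}
Outside the excluded cases, the Zariski closure of the monodromy group over $U(\CC)$ contains the symplectic group of $P(X)$ for odd $n$ and the special orthogonal group for even $n$, see \cite[Sec.~4.4]{Del} and \cite{Bea}. Here $\dim P(X)\geq2$, and $\dim P(X)\geq3$ for even $n$. Thus every subgroup of finite index of the monodromy group acts absolutely irreducibly.

Trivialize the local system on the universal cover of $U(\CC)$. Each rational endomorphism of $P(X)$ is a morphism of Hodge structures along a closed analytic subset. The endomorphisms for which this subset is everything form a representation of the monodromy group which preserves a lattice and a definite form. They therefore commute with a subgroup of finite index and are scalars. The countably many other endomorphisms define proper analytic subsets. In a local chart, each of these meets $U(\RR)$ in a real analytic subset of positive codimension, because a holomorphic function vanishing on an open subset of $U(\RR)$ is zero.
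\end{proof}

\section{Equivariant cohomology of complete intersections without real points}\label{sec:rho}

Throughout this section, $X$ is a complete intersection with $X(\RR)=\emptyset$. No assumption on its Hodge structure is made. The quotient $B=X(\CC)/G$ is a closed connected manifold of dimension $2n$, and $H^*_G(X)=H^*(B,\FF)$. Under this identification, $\rho$ is the class of the double cover $X(\CC)\to B$. We write $\int_X$ for evaluation of the component of degree $2n$ on the fundamental class of $B$.

\subsection{Characteristic numbers}
A general real linear section of dimension zero consists of $d/2$ pairs of conjugate points. Therefore,
\begin{equation}\label{eq:degree}
\int_Xh^n\equiv\frac d2\pmod2.
\end{equation}
Define integers $s_k$ by
\[S(t)=\frac{\prod_{i=1}^r(1+d_it)}{(1+t)^{n+r+1}}=\sum_{k\geq0}s_kt^k.\]
The next lemma is one of the Wu relations in the sense of \cite{BWu}. Its right hand side is $\frac12\deg c_n(-T_X)$, the number which appears in Rost's degree formula.

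\begin{lem}\label{lem:wu}
We have $\int_X\rho^{2n}\equiv s_n\cdot d/2\pmod2$.
\end{lem}

\begin{proof}
The line bundle $\ko_X(e)$ descends to a real vector bundle $L_e$ of rank two on $B$. Complex conjugation reverses the orientation of the fibres, so $w_1(L_e)=\rho$. The class $w_2(L_e)$ is the Euler class modulo two, which is $eh$. The Euler sequence and the normal sequence descend to $B$ and split there. They give
\[TB\oplus L_0\oplus L_{d_1}\oplus\cdots\oplus L_{d_r}\simeq L_1^{\oplus(n+r+1)}.\]
The inverse of the total Stiefel--Whitney class of $B$ is therefore
\begin{equation}\label{eq:sw}
w(B)^{-1}=\frac{(1+\rho)\prod_i(1+\rho+d_ih)}{(1+\rho+h)^{n+r+1}}=\sum_{k=0}^ns_k\,h^k(1+\rho)^{-n-k}.
\end{equation}

Let $\Sq$ be the total Steenrod square. The Wu class $v$ is characterized by $\int_X\Sq(x)=\int_Xvx$ for all $x$, and Wu's theorem states that $\Sq(v)=w(B)$, see \cite[Thm.~11.14]{MS}. Taking $x=uv^{-1}$, we obtain
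\begin{equation}\label{eq:wu}
\int_X\Sq(u)\,w(B)^{-1}=\int_Xu\quad\text{for all }u\in H^*(B,\FF).
\end{equation}

The polynomial $t^{2n}+(1+t)^{2n}\in\FF[t]$ has degree less than $2n$ and is invariant under $t\mapsto t+1$. Hence it equals $\psi(t+t^2)$ for a polynomial $\psi$ of degree less than $n$. Put $u=\psi(\rho)$. Then $\int_Xu=0$ for degree reasons, and
\[\Sq(u)=\psi(\rho+\rho^2)=\rho^{2n}+(1+\rho)^{2n}.\]
Equations \eqref{eq:sw} and \eqref{eq:wu} now yield
\[0=\int_X\rho^{2n}+\sum_{k=0}^ns_k\int_Xh^k(1+\rho)^{n-k}.\]
The class $h^k(1+\rho)^{n-k}$ has no components of degree greater than $n+k$. So only $k=n$ contributes, and \eqref{eq:degree} completes the proof.
\end{proof}

\subsection{Vanishing above the middle degree}
By Lemma~\ref{lem:boundary}(1), the classes $\rho$ and $h$ satisfy no relations in degrees up to $n$. In the next degree we have the following.

\begin{prop}\label{prop:vanish}
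Let $X$ be a complete intersection with $X(\RR)=\emptyset$.
\begin{enumerate}
\item If $d$ is divisible by four, then every monomial of degree $n+1$ in $\rho$ and $h$ vanishes in $H^{n+1}_G(X)$. In particular, $\partial$ is surjective.
\item If $n+2$ is a power of two, then $\rho^{n+1}=0$ in $H^{n+1}_G(X)$. In particular, $e_0$ lies in the image of $\partial$.
\end{enumerate}
\end{prop}

\begin{proof}
By Poincar\'e duality on $B$, a class of degree $n+1$ is zero if it pairs trivially with $H^{n-1}_G(X)$. This group is spanned by monomials in $\rho$ and $h$, by Lemma~\ref{lem:boundary}(1). So we have to compute the numbers
\[I_a=\int_X\rho^{2a}h^{n-a},\qquad0\leq a\leq n.\]
For $a\geq1$, let $X_a\subseteq X$ be a general real linear section of dimension $a$. It is a complete intersection without real points and has the same multidegree as $X$. The submanifold $X_a(\CC)/G$ of $B$ is dual to $h^{n-a}$, so $I_a=\int_{X_a}\rho^{2a}$. By Lemma~\ref{lem:wu} and \eqref{eq:degree}, every $I_a$ is a multiple of $d/2$. This proves (1).

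For (2) we may assume that $d\equiv2\pmod4$. Then exactly one $d_i$ is even, and the series $S(t)$ of $X_a$ is congruent to $(1+t)^{-a-2}$ modulo two. Hence
\[I_a\equiv\binom{2a+1}{a}\pmod2.\]
This is odd if and only if the binary expansions of $a$ and $a+1$ have no digit one in common, that is, if and only if $a+1$ is a power of two. Pairing $\rho^{n+1}$ with monomials only produces the $I_a$ with $n+1\leq2a\leq2n$. For $n=2^k-2$ this means $2^{k-1}<a+1<2^k$, and all these numbers vanish.

The assertions about $\partial$ follow from Lemma~\ref{lem:boundary}(2).
\end{proof}

\section{Motives and canonical dimension}\label{sec:motives}

\subsection{Self-correspondences}
We combine Proposition~\ref{prop:vanish} with Lemma~\ref{lem:scalar}.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $\Gamma\in\CH^n(X\times X)$ and $\lambda=\lambda(\Gamma)$. By Proposition~\ref{prop:vanish}, there is a class $\alpha\in H^n(X(\CC),\FF)^G$ with $\partial\alpha=e_0$. Lemmas~\ref{lem:boundary}(3) and~\ref{lem:scalar} give
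\[(\mult(\Gamma)-\lambda)^2e_0=(\Gamma^*-\lambda)^2\,\partial\alpha=\partial\big((\Gamma^*-\lambda)^2\alpha\big)=0.\]
Since $e_0\neq0$ in $V(X)$, we conclude that $\mult(\Gamma)\equiv\lambda(\Gamma)\pmod2$. The same holds for the transpose, so
\[\mult(\Gamma)\equiv\lambda(\Gamma)=\lambda({}^t\Gamma)\equiv\mult({}^t\Gamma)\pmod2.\]
This is the first assertion.

Let $Z\subseteq X$ be a closed subvariety such that $Z_{\RR(X)}$ has a zero-cycle of odd degree. The closure of this cycle in $X\times Z$ defines a class $\Gamma\in\CH^n(X\times X)$ of odd degree over the first factor. Its degree over the second factor is then odd as well, and in particular non-zero. This forces $Z=X$. Hence $n=\cdim_2(X)\leq\cdim(X)\leq n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The graph of a rational self-map has degree one over the first factor, so it has odd degree over the second.

Suppose that $X$ is stably birational to a variety $W$, which we may take smooth and projective. Then there are rational maps $X\dashrightarrow W$ and $W\dashrightarrow X$. Let $Z\subseteq X$ be the closure of the image of the second map. The first map is an $\RR(X)$-point of the smooth variety $W$. By the Lang--Nishimura lemma, the projective variety $Z$ has an $\RR(X)$-point as well. Theorem~\ref{thm:main1} gives $Z=X$, so $\dim W\geq n$.
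\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $\lambda$ be the reduction of $\lambda(\Gamma)$ modulo two. In degree $n$ the assertion is Lemma~\ref{lem:scalar}. The map $\partial$ is surjective by Proposition~\ref{prop:vanish}(1), so $(\Gamma^*-\lambda)^2$ also vanishes on $V(X)$. By Lemma~\ref{lem:boundary}(3), the action of $\Gamma^*$ on $V(X)$ is triangular with diagonal entries $\lambda_j$. Thus $\lambda_j=\lambda$, which means that $\Gamma^*$ acts by $\lambda$ on $H^{2j}(X(\CC),\FF)$ for $2j<n$.

The same holds for ${}^t\Gamma$, with the same scalar. By Poincar\'e duality, $\Gamma^*$ then acts by $\lambda$ in all degrees greater than $n$. This proves the first assertion.

A projector with coefficients in $\ZZ$ or $\FF$ is represented by an integral cycle $\Gamma$. It acts on $H^*(X(\CC),\FF)$ as an idempotent with a single eigenvalue, hence as zero or as the identity.
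\end{proof}

\subsection{Correspondences between two complete intersections}
The same boundary map restricts correspondences of odd multiplicity from other varieties to $X$.

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
The closure of the given zero-cycle is a cycle $\Gamma\in\CH^n(Y\times X)$ of odd multiplicity. By Proposition~\ref{prop:vanish}(1), the class $\rho^{n+1}$ vanishes on $X$. By \eqref{eq:mult}, it vanishes on $Y$. Lemma~\ref{lem:boundary}(1), applied to $Y$, shows that $\dim Y\leq n$. Hence $\dim Y=n$.

Assume now that $X$ is Hodge general. Choose $\alpha\in H^n(X(\CC),\FF)^G$ with $\partial\alpha=e_0$. Then $\partial(\Gamma^*\alpha)=\Gamma^*e_0=e_0\neq0$ in $V(Y)$, so
\begin{equation}\label{eq:nonzero}
\Gamma^*\alpha\neq0\quad\text{in }H^n(Y(\CC),\FF).
\end{equation}
We claim that $\Gamma^*$ is non-zero on $P(X)$. For odd $n$ this follows from \eqref{eq:nonzero}, because the integral cohomology groups are torsion-free.

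Let $n=2m$ and suppose that $\Gamma^*$ kills $P(X)$. Choose $x_0\in H^n(X(\CC),\ZZ)$ with $\langle x_0,h^m\rangle=1$. For every integral class $x$, the difference $x-\langle x,h^m\rangle x_0$ is primitive. Therefore,
\begin{equation}\label{eq:rankone}
\Gamma^*x=\langle x,h^m\rangle\,\Gamma^*x_0,
\end{equation}
and the same formula holds modulo two. Proposition~\ref{prop:vanish}(1) gives $\rho h^m=0$ in $H^{n+1}_G(X)$. By the Gysin sequence of the double cover $X(\CC)\to X(\CC)/G$, the class $h^m\in H^n_G(X)$ is the transfer of some $\beta\in H^n(X(\CC),\FF)$. On $X(\CC)$ this yields $h^m=\beta+\sigma^*\beta$. As $\alpha$ is invariant,
\[\langle\alpha,h^m\rangle=\langle\alpha,\beta\rangle+\langle\sigma^*\alpha,\beta\rangle=0\quad\text{in }\FF.\]
So \eqref{eq:rankone} contradicts \eqref{eq:nonzero}, which proves the claim.

Finally, $P(X)$ is irreducible of dimension greater than one. A non-zero morphism of Hodge structures $P(X)\to H^n(Y(\CC),\QQ)$ is therefore injective and has its image in $P(Y)$.
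\end{proof}

\subsection{Examples}
We spell out the results in some concrete cases and show that the hypothesis on the Hodge structure cannot be dropped from Theorem~\ref{thm:main1}.

\begin{ex}[Positive definite forms]
Let $f\in\RR[x_0,\ldots,x_N]$, with $N\geq2$, be a very general positive definite form of degree divisible by four. Let $g_0,\ldots,g_N$ be real forms of a common degree, not all divisible by $f$, such that $f$ divides $f(g_0,\ldots,g_N)$. By Corollary~\ref{cor:main}, the $g_i$ define a dominant self-map of $\{f=0\}$ of odd degree. In particular, any form $F$ for which $f$ divides $F(g_0,\ldots,g_N)$ is itself a multiple of $f$. For the quadratic form $x_0^2+\cdots+x_N^2$, the last statement holds only if $N$ is a power of two.
\end{ex}

\begin{ex}[Intersections of two quadrics over $\QQ$]
Let $g\geq2$, and let $A$ be a rational symmetric matrix of size $2g+2$ whose characteristic polynomial has the full symmetric group as its Galois group. Consider
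\[X=\{{}^tx\,x={}^tx\,A\,x=0\}\subseteq\PP^{2g+1}_\QQ.\]
This variety is smooth of dimension $2g-1$ and degree four, and it has no real points. Up to a Tate twist, $P(X)$ is the first cohomology of the hyperelliptic curve $y^2=\det(t-A)$, see \cite{Reid}. Zarhin \cite{Zar} proved that the Jacobian of $y^2=p(t)$ has geometric endomorphism ring $\ZZ$ whenever $p\in\QQ[t]$ has degree at least five and symmetric Galois group. Hence $X_\RR$ is Hodge general. By Theorem~\ref{thm:main1}, the geometrically rational variety $X$ has canonical $2$-dimension $2g-1$ over $\RR$, and therefore over every subfield of $\RR$.
\end{ex}

\begin{ex}[Del Pezzo surfaces of degree four]
Let $X\subseteq\PP^4_\RR$ be a smooth intersection of two quadrics without real points. Both numerical conditions of Theorem~\ref{thm:main1} hold. However, $P(X)$ is spanned by five algebraic classes, so $X$ is not Hodge general. By Comessatti's classification \cite{Com}, $X$ is birational to the product of $\PP^1$ and the conic without real points. Thus $\cdim(X)=1$.
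\end{ex}

\begin{ex}[Fermat hypersurfaces]
The first assertion of Theorem~\ref{thm:main3} requires no genericity. Let $d$ be divisible by four and $s\geq3$, and let $L$ be the function field of the real hypersurface $x_0^d+\cdots+x_s^d=0$. In $L$, the element $-1$ is a sum of $s$ powers with exponent $d$. It is not a sum of fewer, since this would give an $L$-point of the Fermat hypersurface of dimension $s-2$. For $d=2$, by contrast, the least number of terms is a power of two in any field where it is finite. The use of antipodal involutions to bound such lengths goes back to Dai, Lam and Peng \cite{DLP}, who treated sums of squares in rings.
\end{ex}

\end{document}
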